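\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathcal{P}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\df}{def}
\title{Maximum antichains in sparse random set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $\P(n,p)$ be the random family containing each subset of $[n]$ independently with probability $p$. Balogh, Mycroft and Treglown showed that if $pn\to\infty$ then its maximum antichains have asymptotically the size of a middle layer. We prove an exact structural counterpart: there is a constant $C$ such that if $p>C/n$ then, with high probability, every maximum antichain lies entirely within three middle layers. This proves a conjecture of Balogh and Krueger, previously known only for constant $p$. More generally, $t+2$ layers suffice when $C_t/n^t<p<c_t/n^{t-1}$. We also find the asymptotic size of a maximum antichain in each critical window $p=\Theta(n^{-t})$.
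\end{abstract}

Let $\P(n)$ be the family of all subsets of $[n]=\{1,\dots,n\}$, and put $m:=\binom{n}{\lfloor n/2\rfloor}$. The \emph{layers} of $\P(n)$ are the families $\binom{[n]}{k}$. By \emph{$s$ middle layers} we mean $s$ consecutive layers of largest total size; there are one or two such choices. An \emph{antichain} is a family in which no member contains another, and the \emph{width} $w(X)$ of a family $X$ is the size of a maximum antichain in $X$. Sperner~\cite{sperner} proved that $w(\P(n))=m$. Form $\P(n,p)$ by keeping each member of $\P(n)$ independently with probability $p$. Our main result says that, once $pn$ is large, a maximum antichain of $\P(n,p)$ cannot contain even one set far from the middle.

\begin{theorem}\label{main}
There is a constant $C$ such that if $p>C/n$ then with high probability every maximum antichain of $\P(n,p)$ is contained in three middle layers.
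\end{theorem}
(An event holds \emph{with high probability} if its probability is $1-o(1)$ as $n\to\infty$.)

The study of $\P(n,p)$ goes back to R\'enyi~\cite{renyi}, and that of its width to Kohayakawa and Kreuter~\cite{kk}. Osthus~\cite{osthus} showed that the width is $(1+o(1))pm$ with high probability when $pn/\log n\to\infty$. Balogh, Mycroft and Treglown~\cite{bmt}, and independently Collares Neto and Morris~\cite{cm}, weakened the hypothesis to $pn\to\infty$. Exact results have required much larger $p$. Hamm and Kahn~\cite{hk} proved that a middle layer is a maximum antichain when $p$ is close to $1$. Balogh and Krueger~\cite{bk} extended this to constant $p>3/4$, described the maximum antichains for constant $p>1/2$, and conjectured that they lie in three consecutive layers whenever $pn\to\infty$. Recently Yang~\cite{yang} obtained such a description for every constant $p$, leaving the conjecture open for $p\to0$.

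Theorem~\ref{main} proves the conjecture, and shows that $pn$ need only exceed a constant. (The obstruction suggested in~\cite{bk} for $p=C/n$ is a set of size $\lceil n/2\rceil+2$ with no selected subset in the two layers beneath it. The expected number of such sets is at most $2^ne^{-Cn/8}$, so they disappear when $C>8\log 2$.) We obtain Theorem~\ref{main} as the first case of the following result.

\begin{theorem}\label{main2}
For every $t\in\mathbb N$ there are constants $C,c>0$ with the following property. Suppose that $p>C/n^t$ and, if $t\ge2$, that $p<c/n^{t-1}$. Then with high probability every maximum antichain of $\P(n,p)$ is contained in $t+2$ middle layers.
\end{theorem}

This covers the whole range $n^{-t}\ll p\ll n^{-(t-1)}$, in which the width is known to be $(t+o(1))pm$ by~\cite{bmt,osthus}. Those results do not determine the width in the windows between these ranges. For instance, when $p=a/n$ with $a$ fixed, Osthus gave the lower bound $(1+e^{-a/2}+o(1))pm$. We find the width in every window.

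\begin{theorem}\label{window}
Fix $t\in\mathbb N$ and $\lambda>0$, and suppose that $p(n/2)^t/t!\to\lambda$. Let $x$ be the smallest positive root of $x=\exp(-\lambda e^{-\lambda x})$, and let $y:=e^{-\lambda x}$. Then with high probability
\[ w(\P(n,p))=(t-1+x+y+\lambda xy+o(1))\,pm. \]
\end{theorem}

The proof of Theorem~\ref{main2} has two parts. First we show that if a maximum antichain contains a set which is too large, then its shadow almost fills an exponentially large region, taken from a short list of possible regions. This uses graph containers, due to Kleitman and Winston~\cite{kw} and Sapozhenko~\cite{sap}; as in~\cite{bmt}, we build them in phases. Since the list is short, concentration of measure shows that every permuted copy of the region is almost filled by the shadow of some nearly maximum antichain. In the second part we intersect such copies repeatedly, until the region is smaller than the first part allows. Intersecting with copies is borrowed from the work of Mader~\cite{mader} and Watkins~\cite{watkins} on transitive graphs. The pairing of symmetry with concentration is in the spirit of Ding and Zhuang~\cite{dz}.

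We use the following form of the bounded differences inequality (see~\cite{mcd}).

\begin{theorem}\label{conc}
Let $f$ be a function of $N$ independent Bernoulli$(p)$ variables which changes by at most $1$ when one variable is changed. Then $\Pr(|f-\mathbb Ef|\ge a)\le2\exp(-a^2/(2pN+a))$ for all $a>0$.
\end{theorem}

We also need two standard operations (compare Dilworth~\cite{dil}). For antichains $A,A'$, let $A\vee A'$ be the set of maximal members of $A\cup A'$. Let $A\wedge A'$ consist of $A\cap A'$ and the non-maximal members of $A\cup A'$. Both are antichains, since every member of $A\wedge A'$ is minimal in $A\cup A'$. Every member of $A\wedge A'$ is contained both in a member of $A$ and in a member of $A'$, and
\begin{equation}\label{modular}
|A\vee A'|+|A\wedge A'|=|A|+|A'|.
\end{equation}

\begin{lemma}\label{join}
Let $D$ be a down-set of a finite poset $X$. If $A$ and $A'$ are maximum antichains of $D$ and $X$ respectively, then $A\vee A'$ is a maximum antichain of $X$.
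\end{lemma}
\begin{proof}
We have $A\wedge A'\subseteq D$, so $|A\wedge A'|\le|A|$. Now apply \eqref{modular}.
\end{proof}

Until the proof of Theorem~\ref{main2} we work in the following setting. Fix $t$, put $\eta:=10^{-4}$, let $\eps>0$ be a sufficiently small absolute constant, and let $C$ be sufficiently large in terms of $\eps$ and $t$. Suppose that $n=2k+t$ is large and that
\begin{equation}\label{range}
p\ge C/n^t,\qquad\text{and}\qquad p\le\eps/(50n^{t-1})\ \text{ if }t\ge2.
\end{equation}
Write $L_i:=\binom{[n]}{k+i}$, $\B_n:=L_{-1}\cup L_0\cup\dots\cup L_{t+1}$ and $X:=\P(n,p)\cap\B_n$. Complementation exchanges $L_i$ and $L_{t-i}$, so it preserves the distribution of $X$. Most of our work goes into the next statement.

\begin{prop}\label{band}
With probability $1-O(2^{-n})$, no maximum antichain of $X$ meets both $L_{-1}$ and $L_{t+1}$.
\end{prop}

Let $H$ be the bipartite inclusion graph between $L_0$ and $L_t$. It is regular of degree $d:=\binom{k+t}{t}\ge(n/2t)^t$, and two members of $L_t$ have at most $\binom{k+t-1}{t-1}\le2td/n$ common neighbours. For a family $T$, let $\partial T$ be the set of members of $L_0$ contained in some member of $T$. For $F\subseteq L_0$ and a set $v$ with $|v|\ge k$, let $\delta_F(v)$ be the proportion of the $k$-subsets of $v$ which are not in $F$.

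We now define the list of regions, using a small space of eigenvectors as in subspace enumeration (see~\cite{kolla}). The Kneser graph on $L_0$, in which disjoint sets are adjacent, has eigenvalues $(-1)^j\binom{k+t-j}{t}$ with multiplicities $\binom nj-\binom n{j-1}$, for $0\le j\le k$ (see~\cite{lovasz}). Let $V$ be the sum of the eigenspaces with $j\le n/2000$, so that $\dim V=\binom{n}{\lfloor n/2000\rfloor}\le2^{0.01n}$. Let $\Pi$ be the orthogonal projection onto $V$, and put
\[ R(F):=\{u\in L_0:(\Pi1_F)(u)>1/2\},\qquad \R:=\{R(F):F\subseteq L_0\}. \]
Let $\R^*\supseteq\R$ consist of all unions and all intersections of two members of $\R$. Both families contain $\emptyset$ and $L_0$, and both are invariant under permutations of $[n]$.

\begin{lemma}\label{regions}
\begin{enumerate}[(a)]
\item We have $|\R^*|\le\exp(2^{0.02n})$.
\item Let $\emptyset\ne F\subseteq L_0$ and $0\le\gamma\le10^{-5}$. If $\sum_{v\in L_t}(1-\delta_F(v))^2\ge(1-\gamma)|F|$, then $|F\triangle R(F)|\le8000\gamma|F|$ and $|R(F)|\ge2^{0.98n}$.
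\item If $R\subseteq L_0$ and $2^{0.98n}\le|R|\le0.9|L_0|$, then some permutation $\sigma$ of $[n]$ satisfies $0.1|R|\le|R\cap\sigma R|\le0.9|R|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On any $\dim V+1$ points of $L_0$ there is a non-trivial relation $\sum a_uf(u)=0$ valid for all $f\in V$, and we may assume that $\sum a_u\ge0$. Then no $f\in V$ exceeds $1/2$ at exactly those of these points with $a_u>0$. So $\R$ has VC-dimension at most $\dim V$, and the Sauer--Shelah lemma gives $|\R|\le2^{n\dim V}$. Finally, $|\R^*|\le2|\R|^2$.

(b) For $v\in L_t$, the set $[n]\setminus v$ has $d(1-\delta_F(v))$ neighbours in $F$ in the Kneser graph. The eigenvalues with $j>n/2000$ have absolute value at most $(1-1/2000)d$. Writing $f:=\Pi1_F$, we therefore have
\[ (1-\gamma)|F|\le|F|-\|1_F-f\|^2/2000. \]
Hence $|F\triangle R(F)|\le4\|1_F-f\|^2\le8000\gamma|F|$, and $\|f\|^2\ge|F|/2$. The matrix $\Pi$ is positive semidefinite and, by symmetry, has constant diagonal. Its entries are thus at most $\dim V/|L_0|$, and so $\|f\|^2\le|F|^2\dim V/|L_0|$. It follows that $|R(F)|\ge|F|/2\ge|L_0|/(4\dim V)\ge2^{0.98n}$.

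(c) Put $\Delta(\sigma):=|R\setminus\sigma R|/|R|$, and note that $\Delta(\sigma\tau)\le\Delta(\sigma)+\Delta(\tau)$. We claim that the transpositions $\tau$ with $\Delta(\tau)\le0.8$ generate the symmetric group. If not, there are $I\subseteq[n]$ with $|I|\ge n/2$ and $j\notin I$ such that $\Delta((i\,j))>0.8$ for all $i\in I$. So for each $i\in I$, more than $0.8|R|$ members of $R$ contain exactly one of $i$ and $j$. By averaging, at least $|R|/5$ members of $R$ do this for at least $3|I|/4$ values of $i\in I$. But by Hoeffding's inequality at most $2^ne^{-n/16}<2^{0.91n}$ subsets of $[n]$ have this property. This proves the claim.

The average of $\Delta(\sigma)$ over all $\sigma$ is $1-|R|/|L_0|\ge0.1$. Write a permutation with $\Delta\ge0.1$ as a product of the above transpositions. The first partial product with $\Delta\ge0.1$ has $\Delta\le0.9$.
\end{proof}

For an antichain $A\subseteq X$, define its \emph{deficit} $\df(A):=w(X)-|A|$, and let
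\begin{align*}
Y(A)&:=\{u\in X\cap L_0:u\subsetneq a\text{ for some }a\in A\},\\
Y^*(A)&:=\{v\in X\cap L_t:v\supsetneq a\text{ for some }a\in A\}.
\end{align*}

\begin{lemma}\label{containers}
With probability at least $1-2^{-n}$ the following holds. Let $A\subseteq X$ be an antichain and let $Q\in\R^*$. Suppose that either
\begin{enumerate}[(i)]
\item $Q=\emptyset$, $\df(A)=0$ and $A$ meets $L_{t+1}$, or
\item $|Q|\ge2^{0.9n}$, $\df(A)\le2^{0.8n}$ and $|Y(A)\cap Q|\ge p|Q|/2$.
\end{enumerate}
Then there is $R\in\R$ with $|R|\ge2^{0.98n}$ such that
\begin{gather}
|Y(A)\cap R|\ge(1-\eta)p|R|,\qquad |Y(A)\cap Q|\le(1+\eta)p|R|,\label{fill}\\
|(X\cap L_t)\setminus Y^*(A)|\ge(1-\eta)p|R|.\label{dual}
\end{gather}
\end{lemma}

In other words, a single set in the top layer, or a half-filled region, forces a huge region which is almost completely filled. The main difficulty is to avoid losing a factor $\log n$ in the bound on $p$. For this reason Phase~3 below selects whole connected pieces of the random graph $H[X]$, which are cheaper to specify than individual vertices.

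\begin{proof}[Proof of Lemma~\ref{containers}]
Constants implicit in $O(\cdot)$ in this proof are absolute. Given any $X$, $A$ and $Q$ satisfying (i) or (ii), write $A_i:=A\cap L_i$ and carry out the following process.

\emph{Phase 1:} Start with $T_1:=\emptyset$. While some $v\in A_{t+1}$ has $\delta_{\partial T_1}(v)>\eps^2$, add such a $v$ to $T_1$. At the end put $F_1:=\partial T_1$. A member of $L_{t+1}$ has $d':=\binom{k+t+1}{t+1}\ge dn/(2t+2)$ subsets in $L_0$, so $|T_1|\le|F_1|/(\eps^2d')$. Let
\[ U:=\{v\in L_1:\delta_{F_1}(v)\le\eps\},\qquad U':=\{v\in L_{t+1}:\delta_{F_1}(v)\le\eps^2\}. \]
Then $A_{t+1}\subseteq U'$, and double counting gives $|U|,|U'|\le2|F_1|$. By Markov's inequality, at most an $\eps$-proportion of the $(k+1)$-subsets of any $v\in U'$ lie outside $U$.

\emph{Phase 2:} Start with $T_2:=\emptyset$ and $E:=\emptyset$. While some $v\in A_{t+1}$ has more than an $\eps$-proportion of its $(k+1)$-subsets in $U\setminus E$, add $v$ to $T_2$ and add these subsets to $E$. At the end $|T_2|\le2|F_1|/(\eps d)$. Let $S'$ be the set of $v\in L_{t+1}$ having at least a $(1-2\eps)$-proportion of their $(k+1)$-subsets in $E$. A member of $L_{t+1}$ has $\binom{k+t+1}{t}$ subsets in $L_1$, while a member of $L_1$ has only $\binom{k+t-1}{t}$ supersets in $L_{t+1}$. Thus
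\begin{equation}\label{top}
A_{t+1}\subseteq S'\qquad\text{and}\qquad|S'|\le|E|/(1-2\eps).
\end{equation}

\emph{Phase 3:} Join two members of $A_t$ if they have a common subset in $X\cap L_0$, and call the components of this graph \emph{clusters}. Let $B$ be the union of those clusters $K$ for which $\partial K$ meets $X\cap(F_1\cup Q)$. Put $r:=\lfloor\eps n/2t\rfloor$. We cover $B$ by weighted \emph{pieces}. A cluster $K\subseteq B$ with $|K|\le r$ is itself a piece, of weight $|K|$. For a larger cluster $K\subseteq B$, take a walk with at most $2|K|$ terms visiting all of $K$, and cut it into at most $3|K|/r$ walks with at most $r$ terms each. Their vertex sets are pieces of weight $r$. The total weight is at most $3|B|$.

Start with $F:=F_1$ and consider the pieces in turn. If a piece $P$ of weight $\omega$ satisfies $|\partial P\setminus F|\ge\eps^2d\omega$, then \emph{accept} it and add $\partial P$ to $F$. At the end put $S:=\{v\in L_t:\delta_F(v)\le2\eps\}$ and $M:=|F|+|Q|$.

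\medskip

Every accepted piece lies in $S$. Let $P$ be a rejected piece of weight $\omega$. Each $v\in P$ shares at most $r\cdot2td/n\le\eps d$ of its $k$-subsets with other members of $P$. So each $v\in P\setminus S$ has more than $\eps d$ unshared $k$-subsets outside $F$, whence $|P\setminus S|\le\eps\omega$. Summing over the pieces, and using the regularity of $H$, we get
\begin{equation}\label{next}
|B\setminus S|\le3\eps|B|\qquad\text{and}\qquad|S|\le|F|/(1-2\eps).
\end{equation}
Moreover $X\cap F\subseteq Y(A)$. Since $F\subseteq F_1\cup\partial B$, no member of $A_t\setminus B$ contains a member of $X\cap(F\cup Q)$. Note also that $M\ge d'$ in both cases (i) and (ii).

We record the outcome as follows. To each accepted piece $P$ add at most $|P|-1$ members of $X\cap L_0$ to make it connected in $H$. If $P$ is a cluster of size at most $r$, add also one member of $\partial P\cap X\cap(F_1\cup Q)$; otherwise mark one member of $P$. Let $W$ be the union of the enlarged pieces and $Z$ the set of marked vertices. Call $(Q,T_1,T_2,Z,W)$ the \emph{record}. Then $T_2\cup W\subseteq X$, and every component of $H[W]$ meets $F_1\cup Q\cup Z$. The record determines $F=F_1\cup\partial(W\cap L_t)$, and also $E$, $S$, $S'$ and $M$. The accepted pieces have total weight at most $|F|/(\eps^2d)$, so
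\[ n|T_1|,\ |T_2|,\ n|Z|,\ |W|\ \le\ s:=\frac{4tM}{\eps^3d}. \]

Call a pair $u\subsetneq v$ \emph{short} if $u\in F\cup Q\cup E$ and $|v|-|u|\le t-1$. We claim that, with probability at least $1-2^{-n}$, every possible record with $T_2\cup W\subseteq X$ has the following two properties.
\begin{enumerate}[(P1)]
\item $\big||X\cap J|-p|J|\big|\le\eps pM$ for each $J\in\{E,\,F,\,S,\,S',\,F\cap R(F)\}$.
\item Any collection of disjoint short pairs in $X$ has at most $\eps pM$ members.
\end{enumerate}

Fix a record, and note that $pd\ge C/(2t)^t$ is large. Conditional on $T_2\cup W\subseteq X$, the family $X$ is distributed as $X'\cup T_2\cup W$, where $X'$ is an unconditioned copy of $X$. As $|T_2\cup W|\le2s\le\eps pM/2$, it suffices that $X'$ satisfies (P1) and (P2) with $\eps/2$ in place of $\eps$. Each $J$ has size at most $3M$, so by Theorem~\ref{conc} it fails with probability at most $2e^{-\eps^2pM/30}$. There are no short pairs if $t=1$, and at most $3Mn^{t-1}$ otherwise. In the latter case, by \eqref{range}, the probability that $X'$ contains $j:=\lceil\eps pM/2\rceil$ disjoint short pairs is at most $(3Mn^{t-1}p^2)^j/j!\le e^{-j}$. So the conditional probability of failure is at most $11e^{-\eps^2pM/30}$.

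Next fix $M$, and sum $\Pr(T_2\cup W\subseteq X)=p^{|T_2|+|W|}$ over all possible records with this value of $M$. There are at most $e^s$ choices for each of $T_1$ and $Z$. The same holds for $Q$ by Lemma~\ref{regions}(a), since $Q=\emptyset$ unless $M\ge2^{0.9n}$. Given these, we can find $W$ by querying the vertices of $F_1\cup Q\cup Z$ and then the neighbours of each vertex found to be in $W$, in a fixed order and without repetition. This takes at most $2M+ds\le2ds$ queries, and $W$ is determined by the positions of the positive answers. Hence
\[ \sum_Wp^{|W|}\le\sum_{j\le s}\binom{\lfloor2ds\rfloor}{j}p^j\le(pd)^s(1+1/d)^{2ds}\le(e^2pd)^s. \]
The same bound holds for $T_2$, as it is a subset of $U'$ and $|U'|\le2ds$. So the probability that some record with this value of $M$ violates the claim is at most
\[ \big(e^7(pd)^2\big)^s\cdot11e^{-\eps^2pM/30}\le e^{-\eps^2pM/60}\le8^{-n}. \]
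Here we used that $s=4t\eps^{-3}pM/(pd)$, that $pM\ge pd\cdot n/(2t+2)$, and that $pd$ is large. There are at most $2^{n+1}$ values of $M$, so the claim follows.

It remains to deduce the lemma from (P1) and (P2). Let $Y':=Y(A)\cap(F\cup Q)$ and $I:=(X\cap S)\setminus Y^*(A)$. Then $B\cap S\subseteq I$. Also $|B\setminus S|=O(\eps pM)$ by \eqref{next} and (P1), and $\df(A)\le\eps pM$. We show that
\begin{equation}\label{swap}
|Y'|\le|A_{t+1}|+|I|-|X\cap E|+O(\eps pM).
\end{equation}
Every member of $Y'\cup E$ is a proper subset of a member of $A$, and so contains no member of $A$. If $t=1$, removing $A_{t+1}\cup B$ from $A$ and adding $Y'$ therefore gives an antichain. Hence $|Y'|\le|A_{t+1}|+|B|+\df(A)$. In this case $E\subseteq U\subseteq S$, so $X\cap E\subseteq I\setminus B$, and \eqref{swap} follows. If $t\ge2$, remove $A_{t+1}\cup B$ from $A$ and add both $Y'$ and $X\cap E$. Every comparable pair in the resulting family is short. By (P2) we obtain an antichain after deleting at most $2\eps pM$ sets, and \eqref{swap} follows again.

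By \eqref{top} and (P1) we have $|A_{t+1}|\le|X\cap E|+O(\eps pM)$. Together with \eqref{next}, \eqref{swap} and (P1), this gives
\[ p|F|-\eps pM\le|Y'|\le|I|+O(\eps pM)\le p|S|+O(\eps pM)\le p|F|+O(\eps pM). \]
Since $|Y'|\ge p|Q|/2$, we deduce that $M\le4|F|$. Thus $F\neq\emptyset$, and each of $|Y'|$, $|I|$ and $p|S|$ equals $(1+O(\eps))p|F|$. In particular,
\[ \sum_{v\in L_t}(1-\delta_F(v))^2\ge(1-2\eps)^2|S|\ge(1-O(\eps))|F|. \]
By Lemma~\ref{regions}(b), the set $R:=R(F)$ satisfies $|R|\ge2^{0.98n}$ and $|R\triangle F|=O(\eps|F|)$. Finally $X\cap F\cap R\subseteq Y(A)\cap R$, $Y(A)\cap Q\subseteq Y'$ and $I\subseteq(X\cap L_t)\setminus Y^*(A)$. With (P1), these inclusions give \eqref{fill} and \eqref{dual} when $\eps$ is small enough.
\end{proof}

We measure how much of $L_0$ is densely covered by an antichain $A\subseteq X$ using
\[ \Theta(A):=\max_{Q\in\R^*}\Big(\frac2p\,|Y(A)\cap Q|-|Q|\Big). \]
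Although $X$ itself need not have any symmetry, the next lemma lets us move an antichain by any permutation at very small cost. Put $\rho:=2^{0.53n}$.

\begin{lemma}\label{move}
With probability at least $1-2^{-n}$ the following hold.
\begin{enumerate}[(a)]
\item $\big||X\cap Q|-p|Q|\big|\le\rho$ for all $Q\in\R^*$.
\item For every antichain $A\subseteq X$, every $R\in\R$ and every permutation $\sigma$ of $[n]$, there is an antichain $A'\subseteq X$ with $\df(A')\le\df(A)+\rho$,
\[ \Theta(A')\le\Theta(A)+2^{0.6n}\qquad\text{and}\qquad|Y(A')\cap\sigma R|\ge|Y(A)\cap R|-2^{0.6n}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Theorem~\ref{conc}, Lemma~\ref{regions}(a) and a union bound. For $R\in\R$ and a triple $\mathbf a=(a_1,a_2,a_3)$ of integers in $[0,3^n]$, let $\mathcal E(R,\mathbf a)$ be the event that $X$ has an antichain $A$ with $\df(A)\le a_1$, $\Theta(A)\le a_2$ and $|Y(A)\cap R|\ge a_3$. There are at most $\exp(2^{0.021n})$ such events. Call one \emph{rare} if its probability is less than $\exp(-2^{0.03n})$.

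Suppose that $\mathcal E$ is not rare, and let $f(X):=\min\{|X\triangle\tilde X|:\tilde X\in\mathcal E\}$. By Theorem~\ref{conc} we have $\Pr(|f-\mathbb Ef|\ge\rho/2)\le\exp(-2^{0.05n})$. As $f$ vanishes on $\mathcal E$, this forces $\mathbb Ef<\rho/2$, and so $\Pr(f>\rho)\le\exp(-2^{0.05n})$. Therefore, with probability $1-o(2^{-n})$, no rare event occurs and $X$ is within distance $\rho$ of every event which is not rare.

Assume this. Given $A$, $R$ and $\sigma$, put $\mathbf a:=(\df(A),\lceil\Theta(A)\rceil,|Y(A)\cap R|)$. The event $\mathcal E(R,\mathbf a)$ occurs, so it is not rare. By symmetry, neither is $\mathcal E(\sigma R,\mathbf a)$. Choose $\tilde X\in\mathcal E(\sigma R,\mathbf a)$ with $|X\triangle\tilde X|\le\rho$, let $\tilde A\subseteq\tilde X$ be an antichain witnessing this event, and set $A':=\tilde A\cap X$. We have $w(X)\le w(\tilde X)+|X\setminus\tilde X|$ and $|A'|\ge|\tilde A|-|\tilde X\setminus X|$, which gives the bound on $\df(A')$. Also $Y(A')$ differs from $Y(\tilde A)$, computed in $\tilde X$, in at most $n^{t+1}\rho$ sets. This gives the other two bounds.
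\end{proof}

\begin{proof}[Proof of Proposition~\ref{band}]
Assume that the conclusions of Lemmas~\ref{containers} and~\ref{move} hold both for $X$ and for its image under complementation. By Lemma~\ref{move}(a), every antichain $A\subseteq X$ and every $Q\in\R^*$ satisfy
\begin{equation}\label{theta}
\Theta(A)\ge|Q|-\frac2p\big(|(X\cap Q)\setminus Y(A)|+\rho\big).
\end{equation}
Say that $R\in\R$ \emph{fits} $A$ if
\[ |R|\ge2^{0.98n},\qquad|(X\cap R)\setminus Y(A)|\le2\eta p|R|\qquad\text{and}\qquad\Theta(A)\le(1+2\eta)|R|. \]
In this case $\Theta(A)\ge(1-5\eta)|R|$ by \eqref{theta}.

Call $A$ \emph{heavy} if $\df(A)\le2^{0.8n}$ and $\Theta(A)\ge2^{0.95n}$. Let $A$ be heavy, and let $Q$ attain the maximum defining $\Theta(A)$. Then $|Y(A)\cap Q|\ge p|Q|/2$, and Lemma~\ref{move}(a) gives
\[ \Theta(A)\le(|Y(A)\cap Q|+\rho)/p\le|Q|+2\rho/p. \]
So case (ii) of Lemma~\ref{containers} applies; denote the resulting set by $R_A$. By \eqref{fill}, the set $R_A$ fits $A$, even with $3\eta/2$ in place of $2\eta$. In particular,
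\begin{equation}\label{gap}
\Theta(A)\ge2^{0.97n}\quad\text{for every heavy antichain }A.
\end{equation}

Suppose that a maximum antichain $A^0$ meets both $L_{-1}$ and $L_{t+1}$. Taking complements if necessary, we may assume that $|Y(A^0)|\le|Y^*(A^0)|$. Case (i) of Lemma~\ref{containers} shows that $A^0$ is heavy. By \eqref{fill} and \eqref{dual},
\[ 2(1-\eta)p|R_{A^0}|\le|Y(A^0)|+|X\cap L_t|-|Y^*(A^0)|\le p|L_0|+\rho, \]
and so $\Theta(A^0)\le0.6|L_0|$. We now construct heavy antichains $A^j$ for $j\le\lceil n/4\rceil$ such that
\[ \df(A^j)\le(2^j-1)\rho\qquad\text{and}\qquad\Theta(A^j)\le0.91^j\,\Theta(A^0). \]
Since $0.91^8<1/2$, the last of them has $\Theta\le2^{31n/32}$, contradicting \eqref{gap}.

Let $j<\lceil n/4\rceil$, $A:=A^j$ and $R:=R_A$. Then $|R|\le0.9|L_0|$, so we may choose $\sigma$ as in Lemma~\ref{regions}(c), and then $A'$ as in Lemma~\ref{move}(b). Note that $\sigma R$ fits $A'$. Put $A'':=A\wedge A'$. By \eqref{modular},
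\[ \df(A'')\le\df(A)+\df(A')\le(2^{j+1}-1)\rho\le2^{0.8n}. \]
We have $Y(A'')\subseteq Y(A)\cap Y(A')$. No member of $Y(A)\cap Y(A')$ contains a member of $A\cup A'$, so adding $(Y(A)\cap Y(A'))\setminus Y(A'')$ to $A''$ gives an antichain. Hence this set has size at most $\df(A'')$. Applying \eqref{theta} to $A''$ and $R\cap\sigma R$, we obtain
\[ \Theta(A'')\ge|R\cap\sigma R|-9\eta|R|\ge2^{0.95n}. \]
Thus $A''$ is heavy.

Let $R'':=R_{A''}$. As $\Theta(A'')\le\Theta(A)$, we have $|R''|\le2|R|$. So at most $6\eta p|R|$ members of $X\cap(R\cup R'')$ lie outside $Y(A)$, and \eqref{theta} gives
\[ (1+2\eta)|R|\ge\Theta(A)\ge|R\cup R''|-13\eta|R|. \]
That is, $|R''\setminus R|\le15\eta|R|$. The same argument for $A'$ gives $|R''\setminus\sigma R|\le15\eta|R|$. Therefore $|R''|\le(0.9+30\eta)|R|$, and
\[ \Theta(A'')\le\frac{(1+2\eta)(0.9+30\eta)}{1-5\eta}\,\Theta(A)\le0.91\,\Theta(A). \]
So we may take $A^{j+1}:=A''$.
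\end{proof}

To deal with the remaining layers we regard them as central layers of a larger cube. This device is due to Hamm and Kahn~\cite{hk}, and was also used in~\cite{bk}.

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $C$ as above and $c:=\eps/(50\cdot2^{t-1})$, so that \eqref{range} holds with any $N\in[n,2n]$ in place of $n$. We regard each $\P(N,p)$ as $\P(2n,p)\cap\P(N)$.

Let $N=2k+t$ lie in $[n,2n]$ and put $X_N:=\P(N,p)\cap\B_N$. Split $X_N$ into the down-set $X_N^-$ of sets avoiding the element $N$ and the up-set $X_N^+$ of sets containing it. Let $\beta_N$ be the probability that some maximum antichain $A^-$ of $X_N^-$ contains a set $v$ of size $k+t+1$. By complementation, $\beta_N$ is also the probability that some maximum antichain $A^+$ of $X_N^+$ contains a set $u$ of size $k-1$. These two events are independent.

Suppose that both occur. By Lemma~\ref{join}, some maximum antichain $A^*$ of $X_N$ contains $v$. By the dual of Lemma~\ref{join}, the minimal members of $A^*\cup A^+$ form a maximum antichain of $X_N$. This antichain contains $u$, and it contains $v$ because $N\notin v$. Proposition~\ref{band} therefore gives $\beta_N^2=O(2^{-N})$.

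Now let $A$ be a maximum antichain of $\P(n,p)$ whose largest member has size $\ell\ge(n+t+3)/2$. Put $k:=\ell-t-1$ and $N:=2k+t$, so that $n<N\le2n$. Let $D$ consist of the members of $\P(n,p)$ which have size at least $k-1$ and are contained in a member of $A$. Then $D$ is a down-set of $X_N^-$. No member of $D$ is comparable with a member of $A\setminus D$, so $A\cap D$ is a maximum antichain of $D$. By Lemma~\ref{join}, some maximum antichain of $X_N^-$ contains a set of size $k+t+1$. Summing over $\ell$, we see that such an $A$ exists with probability $O(n2^{-n/2})$.

By symmetry, with high probability every member $v$ of every maximum antichain satisfies $\big||v|-n/2\big|\le(t+2)/2$. If $n+t$ is odd, this describes the $t+2$ middle layers. If $n+t$ is even, it describes $\B_n$. In that case every maximum antichain of $\P(n,p)$ is a maximum antichain of $X_n$, and Proposition~\ref{band} completes the proof.
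\end{proof}

We finish with Theorem~\ref{window}, whose proof is independent of the above apart from Theorem~\ref{conc}. With $\lambda$, $x$ and $y$ as in its statement, put $\mu:=2-x-y-\lambda xy$. Karp and Sipser~\cite{ks} showed that $\mu$ is the limiting proportion of vertices covered by a maximum matching of $G(n,\lambda/n)$. We use the following extension, which was applied to edge-percolated regular graphs in~\cite{dkl}.

\begin{theorem}[Bordenave, Lelarge and Salez~\cite{bls}]\label{matching}
Suppose that a sequence of finite graphs, each rooted at a uniformly random vertex, converges in the local weak sense to the Galton--Watson tree with Poisson$(\lambda)$ offspring. Then the proportion of vertices covered by a maximum matching tends to $\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{window}]
Now write $X:=\P(n,p)$. For $|j-n/2|\le n^{2/3}$, let $G_j$ be the inclusion graph on the members of $X$ of sizes $j$ and $j+t$. In the full inclusion graph on these layers all degrees are $(\lambda+o(1))/p$, and all codegrees are $O(n^{t-1})=o(1/p)$. So in any bounded number of steps of a breadth-first search of $G_j$, the numbers of children are asymptotically independent Poisson$(\lambda)$ variables, and a cycle appears with probability $o(1)$. The number of vertices with a given ball of fixed radius is a sum of indicators, each independent of all but $n^{O(1)}$ of the others. By Chebyshev's inequality and the Borel--Cantelli lemma, Theorem~\ref{matching} applies almost surely along any sequence $j=j(n)$. Hence a maximum matching of $G_j$ has $(\mu+o(1))p\binom nj$ edges, both with high probability and in expectation, uniformly in $j$.

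For the lower bound take $j=\lfloor n/2\rfloor$. By K\H onig's theorem, with high probability $G_j$ has an independent set of size $(2-\mu+o(1))pm$. Add to it the members of $X$ in the $t-1$ intermediate layers. The expected number of comparable pairs created is $O(p^2mn^{t-1})=o(pm)$. Deleting one set from each leaves, with high probability, an antichain of size $(t+1-\mu+o(1))pm$.

For the upper bound we may discard the $o(pm)$ sets $u$ with $\big||u|-n/2\big|>n^{2/3}$. We run the Kleitman--Winston algorithm on the comparability graph of the remaining members of $\P(n)$, as in the first phase of~\cite{bmt}. Given an antichain $A$, repeatedly take the first vertex of maximum degree, as long as this degree is at least $n^{t+0.9}$. If it is not in $A$, delete it. Otherwise put it in a set $T$, and delete it together with its neighbours. Then $|T|\le2^n/n^{t+0.9}=o(pm)$, the set $D$ of surviving vertices is determined by $T$, and $A\subseteq T\cup D$. Since $pm=\Theta(2^n/n^{t+1/2})$, there are $e^{o(pm)}$ possible sets $D$. By Theorem~\ref{conc} and a union bound, it suffices to prove that, uniformly over these sets,
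\begin{equation}\label{goal}
|D|=O(m)\qquad\text{and}\qquad\mathbb E\,w(X\cap D)\le(t+1-\mu+o(1))pm.
\end{equation}

Choose a uniformly random maximum matching in each $G_j$. The chosen edges inside $X\cap D$ form disjoint paths, each of which is a chain. So $w(X\cap D)$ is at most $|X\cap D|$ minus the number of these edges. By symmetry, all pairs $u\subset v$ with $|u|=j$ and $|v|=j+t$ are equally likely to be chosen. Writing $q(u)$ for the proportion of the supersets of $u$ of size $|u|+t$ which lie in $D$, we obtain
\begin{equation}\label{chains}
\mathbb E\,w(X\cap D)\le p\sum_{u\in D}(1-\mu q(u)+o(1)).
\end{equation}

Let $u_0\subset\dots\subset u_n$ be a uniformly random maximal chain of $\P(n)$. Call $i$ \emph{good} if $u_i\in D$ and $u_{i'}\notin D$ for all $i'>i+t$. Given that $u_i=u\in D$, each $v\in D$ with $v\supset u$ and $|v|>i+t$ lies on the chain with probability $O(n^{-t-1})$. There are fewer than $n^{t+0.9}$ such $v$, so $i$ is good with conditional probability $1-O(n^{-0.1})$. Each set lies on the chain with probability at least $1/m$, and there are at most $t+1$ good indices. Hence $|D|\le(t+1+o(1))m$.

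If there are exactly $t+1$ good indices then they are consecutive, and the smallest, $i$, satisfies $u_{i+t}\in D$. As $0\le\mu\le1$, it follows that in all cases
\[ \sum_{i\text{ good}}\big(1-\mu\,1_{\{u_{i+t}\in D\}}\big)\le t+1-\mu, \]
and the summands are non-negative. Taking expectations gives
\[ \sum_{u\in D}\big(1-\mu q(u)-O(n^{-0.1})\big)\le(t+1-\mu)m. \]
Together with \eqref{chains}, this proves \eqref{goal}.
\end{proof}

We have not tried to optimise the constants in Theorem~\ref{main2}. For values of $pn^t$ between the ranges it covers, Theorem~\ref{window} gives the asymptotic size of the maximum antichains, but we do not determine which layers they meet.

\end{document}
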